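\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ppp}{\hfill\rule{.8ex}{.8ex}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\D}{{\cal D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\title{Planes, double forms and the sign of the H.~Weyl curvature invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Labbi's theorems on the sign of the H.~Weyl curvature invariants $h_{4q}$. The Riemann tensor is a linear combination of squares of decomposable bivectors, and expansions of this kind survive multiplication. They turn $h_{4q}$ and a squared norm into two finite sums with the same coefficients, which the hypotheses compare term by term. The proof uses no decomposition into trace-free components, no Hodge star operator, and no Bianchi identity other than that of the Riemann tensor.
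\end{abstract}

\section{Introduction}

Throughout, $R$ is the curvature tensor of an $n$-dimensional Riemannian manifold $(M,g)$, and products such as $g^kR^q$ are taken in the algebra of double forms of Kulkarni \cite{Kulk} and Thorpe \cite{Thorpe}. The trace of $R^q$ is the H.~Weyl curvature invariant $h_{2q}$. Its trace over the orthogonal complement of a tangent $p$-plane $P$ is the $(p,q)$-curvature $s_{(p,q)}(P)$.

Labbi \cite[Theorems 6.6 and 6.7]{L1} determined the sign of $h_4$ for Einstein metrics and for conformally flat metrics of zero scalar curvature. He also determined the sign of $h_{4q}$ when $n=2r$ and $s_{(r,q)}$ is even or odd under $P\mapsto P^\perp$. His proof splits $R^q$ into trace-free components, computes the Hodge star of each, and writes $h_{4q}$ as an alternating sum of their squared norms.

The shortest alternative known to us is Thorpe's argument for $n=4q$, namely $h_{4q}=\langle *R^q,R^q\rangle$; see \cite{Thorpe} and \cite[Section 5]{L4}. It extends to $n=2r$ if $R^q$ is replaced by $\theta=g^{r-2q}R^q$, the tensor used in \cite{L2,L5}. However, it starts from the tensor identity $*\theta=\pm\theta$, whereas the hypothesis concerns only sectional curvatures. To bridge the gap one shows that the first Bianchi identity is preserved by products, that it is preserved by $*$, and that a symmetric $(r,r)$ form satisfying it is determined by its sectional curvature.

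Our aim is to remove these three steps. We keep Thorpe's idea of pairing $\theta$ with itself, but expand one of the two factors as a linear combination of planes. The hypothesis can then be used exactly as it is given, one plane at a time.

In section 2 we prove the expansion and recall, with proof, a commutation rule of Kulkarni. In section 3 we express $h_{4q}$ as a finite sum of $(r,q)$-curvatures, and in section 4 we read off both theorems from this sum. Section 5 is not needed for their proof. It recovers the generalized Avez formula and gives a lower bound for $|h_{4q}|$. The results of section 4 are the following.

\medskip\noindent
{\sl Let $n\geq4$. An Einstein metric has $h_4\geq0$, and a conformally flat metric of zero scalar curvature has $h_4\leq0$. In both cases $h_4$ vanishes exactly where $R$ does.}

\medskip\noindent
{\sl Let $n=2r\geq4q$ and $\varepsilon=\pm1$. If $s_{(r,q)}(P)=\varepsilon\, s_{(r,q)}(P^\perp)$ for every tangent $r$-plane $P$, then $\varepsilon h_{4q}\geq0$, and $h_{4q}$ vanishes exactly where $R^q$ does.}

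\medskip\noindent
The arXiv text of \cite{L1} has ``flat'' in the equality case of the second statement. For $q\geq2$ this must be read as $R^q=0$; see Remark \ref{rem:flat}.

\section{Planes in the algebra of double forms}

We work in one tangent space $V$, identified with its dual. Given an orthonormal basis $e_1,\dots,e_n$ and a set $I\subset\{1,\dots,n\}$, let $V_I$ be the span of the $e_i$ with $i\in I$, and let $e_I$ be their wedge product in increasing order. The space $\D^{p,p}=\Lambda^pV\otimes\Lambda^pV$ carries the inner product for which the $e_I\otimes e_J$ are orthonormal. The product
$$(\alpha\otimes\beta)(\gamma\otimes\delta)=(\alpha\wedge\gamma)\otimes(\beta\wedge\delta)$$
makes $\bigoplus_p\D^{p,p}$ a commutative algebra. It contains $g=\sum_ie_i\otimes e_i$ and $R\in\D^{2,2}$. The sign of $R$ is chosen so that $R(e_1\wedge e_2,e_1\wedge e_2)$ is a sectional curvature.

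\subsection{Expansion in planes}

\begin{definition}
For a $p$-plane $P\subset V$, put $[P]=\xi\otimes\xi$, where $\xi$ is the wedge product of an orthonormal basis of $P$. The sectional curvature of $\omega\in\D^{p,p}$ is $K_\omega(P)=\langle\omega,[P]\rangle$.
\end{definition}

The form $[P]$ does not depend on the basis, since $\xi$ is determined up to sign. Note that $g^k/k!=\sum_{|J|=k}[V_J]$.

Let $|A|=p+|J|$. The product $(e_I\otimes e_{I'})[V_J]$ equals $[V_A]$ if $J\subset A$ and $I=I'=A\setminus J$, and is orthogonal to $[V_A]$ otherwise. Thus, for $\omega\in\D^{p,p}$, the number $K_{\omega[V_J]}(V_A)$ is $K_\omega(V_{A\setminus J})$ if $J\subset A$, and zero otherwise. Choosing a basis adapted to an $(n-p)$-plane $P$, or summing over all $J$ of size $k$, we obtain respectively
\begin{equation}\label{perp}
K_{\omega[P]}(V)=K_\omega(P^\perp),
\end{equation}
\begin{equation}\label{trace}
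K_{g^k\omega/k!}(V_A)=\sum_{I\subset A,\ |I|=p}K_\omega(V_I)\qquad(|A|=p+k).
\end{equation}

\begin{lemma}\label{lem:planes}
Each $g^kR^q$ is a finite linear combination of forms $[P]$ with $\dim P=k+2q$.
\end{lemma}
\pf A wedge product of decomposable multivectors is decomposable, so $[P][Q]$ is zero or a multiple of $[P\oplus Q]$. Since $g=\sum_i[V_{\{i\}}]$, it remains to treat $R$.

For $\dim P=2$, the form $[P]$ is the curvature tensor of $S^2\times{\bf R}^{n-2}$, so it has all the algebraic symmetries of $R$. Hence so does the component $T$ of $R$ orthogonal to the span of these forms. Moreover $K_T=0$, and the textbook argument gives $T=0$. Indeed, polarizing $T(x,y,x,y)=0$ in $x$ yields $T(x,y,z,y)=0$. So $T$ is skew in its second and fourth arguments, hence in all four, and the Bianchi identity reads $3T=0$.\ppp

\begin{remark}\rm
The expansion of $R$ itself is known; see for instance Weingart \cite{Wein}. It is the dual form of the fact that $K_R$ determines $R$. What we exploit is that the dual form passes to products for free.
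\end{remark}

\subsection{Multiplication by the metric}

Let $\mu_i$ be exterior multiplication by $e_i$ on $\Lambda V$, and let $\iota_i$ be its adjoint. Multiplication by $g$ is $\sum_i\mu_i\otimes\mu_i$, and its adjoint is the contraction $c=\sum_i\iota_i\otimes\iota_i$. The next lemma, needed only for an equality case, is Kulkarni's commutation rule \cite{Kulk}.

\begin{lemma}\label{lem:g}
For $\omega\in\D^{p,p}$ we have $|g\omega|^2=(n-2p)|\omega|^2+|c\omega|^2$. In particular, multiplication by $g$ is injective on $\D^{p,p}$ when $2p<n$.
\end{lemma}
\pf We have $\iota_j\mu_i=\delta_{ij}-\mu_i\iota_j$, and $\sum_i\mu_i\iota_i=p$ on $\Lambda^pV$. Therefore, on $\D^{p,p}$,
$$cg=\sum_{i,j}(\delta_{ij}-\mu_i\iota_j)\otimes(\delta_{ij}-\mu_i\iota_j)=n-2p+gc.$$
Apply this to $\omega$ and take the inner product with $\omega$.\ppp

\section{The $(p,q)$-curvatures}

\begin{definition}[\cite{L1}]
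For $0\leq p\leq n-2q$ and a $p$-plane $P$, set
$$s_{(p,q)}(P)=K_\eta(P^\perp),\qquad\text{where}\quad\eta=\frac{g^{n-2q-p}R^q}{(n-2q-p)!}.$$
For $p=0$ this number is denoted by $h_{2q}$.
\end{definition}

By (\ref{trace}), $s_{(p,q)}(P)$ is the trace of $R^q$ on $\Lambda^{2q}P^\perp$. In particular $h_{2q}=c^{2q}R^q/(2q)!$.

\begin{proposition}\label{prop:main}
Let $2q\leq r\leq n-2q$, and use Lemma \ref{lem:planes} to write
$$\theta=\frac{g^{r-2q}R^q}{(r-2q)!}=\sum_ja_j[P_j].$$
Then
\begin{equation}\label{sums}
\binom{n-4q}{r-2q}h_{4q}=\sum_ja_j\,s_{(r,q)}(P_j),\qquad |\theta|^2=\sum_ja_j\,K_\theta(P_j).
\end{equation}
\end{proposition}
\pf The second formula is $\langle\theta,\theta\rangle=\sum_ja_j\langle\theta,[P_j]\rangle$. For the first, let $\eta=g^{n-2q-r}R^q/(n-2q-r)!$, so that
$$\eta\theta=\binom{n-4q}{r-2q}\frac{g^{n-4q}R^{2q}}{(n-4q)!}.$$
By the definition of $h_{4q}$, the left side of the first formula is $K_{\eta\theta}(V)$. By (\ref{perp}), this equals $\sum_ja_jK_\eta(P_j^\perp)=\sum_ja_js_{(r,q)}(P_j)$.\ppp

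\section{The sign of the H.~Weyl curvature invariants}

\begin{theorem}\label{thm:h4}
Let $(M,g)$ have dimension $n\geq4$.
\begin{enumerate}
\item If $g$ is Einstein, then $h_4=|R|^2+\frac{n-4}{4n}\Scal^2\geq0$.
\item If $g$ is conformally flat and $\Scal=0$, then $h_4=-(n-3)|R|^2\leq0$.
\end{enumerate}
In either case, $h_4\equiv0$ if and only if $g$ is flat.
\end{theorem}
\pf Take $q=1$ and $r=2$ in Proposition \ref{prop:main}, so that $\theta=R$. Each $[P_j]$ has trace $1$, hence $\sum_ja_j=\Scal/2$. If $P=V_{\{1,2\}}$, then (\ref{trace}) gives
$$s_{(2,1)}(P)=\sum_{3\leq i<l\leq n}K_R(V_{\{i,l\}})=K_R(P)-\Ric(e_1,e_1)-\Ric(e_2,e_2)+\tfrac12\Scal.$$
In case 1 this is $K_R(P)+\frac{n-4}{2n}\Scal$. In case 2 the Weyl tensor and $\Scal$ vanish, so $\Ric(e_1,e_1)+\Ric(e_2,e_2)=(n-2)K_R(P)$, and hence $s_{(2,1)}(P)=-(n-3)K_R(P)$. Substituting in (\ref{sums}) gives the two formulas, and they imply the last assertion.\ppp

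\begin{theorem}\label{thm:h4q}
Let $(M,g)$ have dimension $n=2r\geq4q$, where $q\geq1$, and let $\varepsilon=\pm1$. Suppose that $s_{(r,q)}(P)=\varepsilon\,s_{(r,q)}(P^\perp)$ for every tangent $r$-plane $P$. Then
\begin{equation}\label{square}
\varepsilon\binom{n-4q}{r-2q}h_{4q}=\left|\frac{g^{r-2q}R^q}{(r-2q)!}\right|^2.
\end{equation}
Consequently $\varepsilon h_{4q}\geq0$, and $h_{4q}$ vanishes at a point if and only if $R^q$ does.
\end{theorem}
\pf Let $\theta$ be as in Proposition \ref{prop:main}. Since $n-r=r$, the definition of $s_{(r,q)}$ gives $s_{(r,q)}(P^\perp)=K_\theta(P)$. The hypothesis therefore says that $s_{(r,q)}=\varepsilon K_\theta$. So the two sums in (\ref{sums}) agree term by term up to the factor $\varepsilon$, which proves (\ref{square}).

The form $\theta$ is obtained from $R^q$ by multiplying by $g$ in degrees $p$ with $2q\leq p<r=n/2$. By Lemma \ref{lem:g}, $\theta=0$ if and only if $R^q=0$.\ppp

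\begin{remark}\label{rem:flat}\rm
For $q=1$ the equality case is flatness. For $q\geq2$ it cannot be, because the nonflat product $S^2\times T^{n-2}$ has $R=[P]$ and $R^2=0$. It thus satisfies the hypothesis for both signs, and has $h_{4q}=0$. The condition $R^q=0$ is the $q$-flatness used in Labbi's later papers \cite{L2,L4}. It is defined there by $K_{R^q}\equiv0$, which is equivalent by the second formula in (\ref{sums}) with $r=2q$.
\end{remark}

\begin{remark}\rm
Theorem \ref{thm:h4} is also a quick consequence of Avez's formula \cite{Avez} for $h_4$, once that formula has been established in dimension $n$. The proof above does not presuppose it. For $q=1$ and $r=2$, the first formula in (\ref{sums}) is a plane by plane version of Labbi's identity expressing $h_4$ as the inner product of $R$ with its double dual \cite{L6}. That paper also contains the expression for $s_{(2,1)}$ used above.
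\end{remark}

\section{The Avez formula and a lower bound}

The next formula is proved in \cite[Theorem 6.1]{L1} for $n=4q$ and in \cite{L3} in general. For $q=1$ it is the alternative definition $h_4=|R|^2-|cR|^2+\frac14|c^2R|^2$ given in \cite{L1}. As in the proof of \cite[Theorem 4.1]{L1}, the counting is done by inclusion and exclusion.

\begin{proposition}
If $n\geq4q$, then $\displaystyle h_{4q}=\sum_{t=0}^{2q}\frac{(-1)^t}{(t!)^2}|c^tR^q|^2$.
\end{proposition}
\pf Let $P=V_A$ with $|A|=2q$. Below, $I$ ranges over sets of size $2q$. The form $c^t[P]/t!$ is the sum of the $[V_L]$ with $L\subset A$ and $|L|=2q-t$. For such an $L$ we have $g^t[V_L]/t!=\sum_{I\supset L}[V_I]$. Since $c$ is adjoint to $g$,
\begin{align*}
\sum_{t=0}^{2q}\frac{(-1)^t}{(t!)^2}\langle c^tR^q,c^t[P]\rangle
&=\sum_{L\subset A}(-1)^{|L|}\sum_{I\supset L}K_{R^q}(V_I)\\
&=\sum_{I\cap A=\emptyset}K_{R^q}(V_I)=s_{(2q,q)}(P).
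\end{align*}
Now write $R^q=\sum_ja_j[P_j]$ and apply (\ref{sums}) with $r=2q$.\ppp

The equality case of Theorem \ref{thm:h4q} can also be made quantitative, by a standard iteration of the commutation rule.

\begin{proposition}
Under the hypothesis of Theorem \ref{thm:h4q}, we have $\varepsilon h_{4q}\geq|R^q|^2$.
\end{proposition}
\pf We may assume $R^q\neq0$. Put $N=n-4q$ and $u_k=|g^kR^q|^2$. We claim that
$$u_k\geq k(N-k+1)u_{k-1}\qquad(1\leq k\leq N).$$
For $k=1$ this is Lemma \ref{lem:g}. Suppose it holds up to some $k<N$, so that $u_{k-1}>0$. The Cauchy--Schwarz inequality applied to $u_k=\langle c(g^kR^q),g^{k-1}R^q\rangle$ gives
$$|c(g^kR^q)|^2\geq u_k^2/u_{k-1}\geq k(N-k+1)u_k.$$
Lemma \ref{lem:g} then yields
$$u_{k+1}\geq\bigl(N-2k+k(N-k+1)\bigr)u_k=(k+1)(N-k)u_k,$$
which proves the claim. It follows that $u_k/(k!)^2\geq\binom Nk u_0$ for $0\leq k\leq N$. Take $k=r-2q$ and compare with (\ref{square}).\ppp

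For $n=4q$ the bound is an equality, and we recover Thorpe's formula $h_{4q}=\pm|R^q|^2$.

\begin{thebibliography}{99}
\bibitem{Avez} A. Avez, \emph{Applications de la formule de Gauss-Bonnet-Chern aux vari\'et\'es \`a quatre dimensions}, C. R. Acad. Sci. Paris 256 (1963), 5488--5490.
\bibitem{Kulk} R. S. Kulkarni, \emph{On the Bianchi identities}, Math. Ann. 199 (1972), 175--204.
\bibitem{L1} M.-L. Labbi, \emph{Double forms, curvature structures and the $(p,q)$-curvatures}, Trans. Amer. Math. Soc. 357 (2005), 3971--3992; arXiv:math/0404081.
\bibitem{L2} M.-L. Labbi, \emph{On generalized Einstein metrics}, arXiv:math/0703028.
\bibitem{L3} M.-L. Labbi, \emph{On some algebraic identities and the exterior product of double forms}, arXiv:1112.1346.
\bibitem{L4} M.-L. Labbi, \emph{Remarks on Bianchi sums and Pontrjagin classes}, arXiv:1402.4059.
\bibitem{L5} M.-L. Labbi, \emph{On some critical Riemannian metrics and Thorpe-type conditions}, arXiv:2505.06990.
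\bibitem{L6} M.-L. Labbi, \emph{Generalized double duals of the Riemann tensor in geometry and gravity}, arXiv:2601.02742.
\bibitem{Thorpe} J. A. Thorpe, \emph{Some remarks on the Gauss-Bonnet integral}, J. Math. Mech. 18 (1969), 779--786.
\bibitem{Wein} G. Weingart, \emph{A graphical calculus for stable curvature invariants}, arXiv:2404.16355.
\end{thebibliography}
\end{document}
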